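\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{The point explosion with counterpressure:\\ convergence of the blast wave series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve, for a short time, the compressible Euler equations when the initial energy is a Dirac mass
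placed in a gas at rest at positive pressure. At zero pressure and constant density the answer is the
self-similar blast wave of Sedov, Taylor and von Neumann. Counterpressure destroys the self-similarity,
and since Sakurai's work of 1953 the early flow has been described by a formal series in the inverse
square of the Mach number. We prove that every term of this series is uniquely determined, that the
series converges uniformly from the center to the shock, and that its sum is the only blast wave which,
after rescaling, depends smoothly on the shock radius. The result holds for plane and cylindrical
explosions with any adiabatic exponent $\gamma>1$, for spherical explosions with $1<\gamma<7$, and for any
analytic radial ambient density. The construction also gives an explosion at the center of a
self-gravitating star.
\end{abstract}

\section{Introduction}
In this paper we construct the flow produced by the instantaneous release of a finite energy at one point
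of a gas whose own pressure is not neglected, and we prove that the classical perturbation series for this
flow converges.

An ideal gas in $\RR^d$ moves according to the Euler equations
\begin{equation}\label{euler}
\del_t\rho+\dv(\rho\mathbf u)=0,\qquad
\del_t(\rho\mathbf u)+\dv(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\qquad
\del_t\mathsf e+\dv\big((\mathsf e+p)\mathbf u\big)=0,
\end{equation}
where $\mathsf e=\frac12\rho|\mathbf u|^2+p/(\gamma-1)$. The \emph{point explosion problem} is the
initial value problem
\begin{equation}\label{data}
\rho=\bar\rho(r),\qquad \rho\mathbf u=0,\qquad \mathsf e=\frac{\bar p}{\gamma-1}+E\delta_0
\qquad\text{at } t=0 .
\end{equation}
Here $r$ is the distance to the origin, $E>0$, and the constant $\bar p\ge0$ is the
\emph{counterpressure}. The dimensions $d=1,2,3$ describe plane, cylindrical and spherical explosions.
One expects a single outgoing shock $r=R(t)$, and we write $U=\dot R$ for its speed.

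If $\bar p=0$ and $\bar\rho$ is constant, the problem has no length scale. Its self-similar solution, with
$R\sim t^{2/(d+2)}$, was found by Sedov \cite{Se}, Taylor \cite{Ta} and von Neumann \cite{vN}. If $\bar p>0$,
there is a length scale $(E/\bar p)^{1/d}$, and one faces a free boundary problem for a quasilinear
hyperbolic system. This was the object of early machine computations by Goldstine and von Neumann
\cite{GvN} and by Okhotsimskii, Kondrasheva, Vlasova and Kazakova \cite{OKVK}. Sakurai \cite{Sa1,Sa2,Sa3}
approached it, for constant $\bar\rho$, through the series
\begin{equation}\label{sakurai}
\frac{\varepsilon}{R^d}=\mathrm{const}\cdot\Big(1+\lambda_1\varepsilon+\tfrac12\lambda_2\varepsilon^2+\cdots\Big),
\qquad
\Big(\frac uU,\ \frac p{U^2},\ \rho\Big)=\sum_{j=0}^\infty\varepsilon^j\,\mathbf V_j\Big(\frac rR\Big).
\end{equation}
Here $u$ is the radial velocity and $\varepsilon=\gamma\bar p/(\bar\rho U^2)$ is the inverse square of the
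Mach number of the shock. Each pair $(\lambda_j,\mathbf V_j)$ must solve a singular boundary problem for a
linear system of ordinary differential equations, and the first terms have been computed numerically.
The books \cite{Se,Ko} describe the parallel Soviet work, including variable density.

The rigorous theory of shocks, for instance \cite{LY,Ma}, starts from bounded data with positive density, and
so does Harabetian's convergence theorem for the generalized Riemann problem \cite{Ha}. These results do
not cover \eqref{data}. The initial energy is a measure, and at every later time the density vanishes
at the center while the sound speed is infinite there. There has been much recent progress on singular
radial flows. Outgoing shocks that continue an implosion were constructed by Jang, Liu and Schrecker
\cite{JLS} and by Chen, Cialdea, Shkoller and Vicol \cite{CCSV}, and Cialdea \cite{Ci} has treated the radial
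stability of Guderley's converging shock. The explosions in these papers are exactly self-similar and do
not start from a point mass of energy.

Our main result is the following.

\begin{theorem}\label{main}
Let $d\in\{1,2,3\}$ and $\gamma>1$, with $\gamma<7$ if $d=3$. Let $E>0$ and $\bar p\ge0$, and let
$\bar\rho$ be a positive continuous function which is given near $r=0$ by a convergent power series in $r$.
Then \eqref{euler}, \eqref{data} has a radial weak solution on some interval $0<t<T$ with the following
properties.
\begin{itemize}
\item[i)] It equals the ambient state outside one admissible shock $r=R(t)$, and it is classical for
$0<r<R(t)$. At the center, $p$ has a positive limit and $\rho$ vanishes like $(r/R)^{d/(\gamma-1)}$.
\item[ii)] Let $y$ be the initial radius of a particle. The quantities $r/R$, $u/U$, $p/U^2$ and $\rho$,
as functions of $R$ and $y/R$, are power series in $R$ which converge uniformly for $0<y/R\le1$. Their leading
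terms form the self-similar blast wave. The radius $R$ is a convergent power series in $t^{2/(d+2)}$.
\item[iii)] Every regular blast wave, in the sense of Definition~\ref{regular}, which has the same data
agrees with this solution for small $t$. Regularity means $C^\infty$, not analytic, dependence of the
rescaled flow on $R\ge0$, with the self-similar wave at $R=0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
If in addition $\bar\rho$ is constant and $\bar p>0$, there is an $\varepsilon_0>0$ such that the series
\eqref{sakurai} converge for $|\varepsilon|\le\varepsilon_0$, uniformly in $0<r/R\le1$. Their sum is the solution
in Theorem~\ref{main}.
\end{corollary}

The bound $\gamma<7$ is the classical condition under which the spherical self-similar wave has positive
pressure at its center \cite{Se}. Sakurai returned to the question of existence in a later note \cite{Sa4},
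which we have not been able to consult, so we claim no priority for bare existence in a uniform gas. We
know of no earlier proof that the recursion for \eqref{sakurai} is uniquely solvable at every order, that the
series converges, or that the solution is unique in the sense of iii).

We replace the point of explosion by a boundary face, on which the flow reduces to the self-similar
solution. The formulation of regularity as smoothness up to such a face, and the proof of uniqueness by
comparing Taylor series and then using a weight which is a large power of the time, are as in the work of
Lira, Mazzeo, Pluda and S\'aez on the network flow \cite{LMPS}. Such weights also belong to the older theory of
Fuchsian equations, cf.\ \cite{Ki}.

There are two main difficulties. The first is resonance: the recursion breaks down if the linearized
problem has a mode proportional to a positive integer power of $R$. Numerical studies \cite{RV,CRQ} find no
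growing radial modes. We exclude resonances by exhibiting a monotone solution of the adjoint equation, which
turns the relevant determinant into a sum of two positive integrals.

The second is convergence. The equation is quasilinear and degenerates at the center, so the recursion
might lose derivatives. However, on the coefficient of $R^j$ the derivative $R\del_R$ acts as the
\emph{real} number $j$, and the flow is subsonic in the similarity frame. The wave operator therefore becomes
an operator which is elliptic with a large parameter. The maximum principle gives estimates without loss,
uniformly in $j$, and the whole series is then produced by one application of the implicit function theorem
in a Banach algebra of power series. This last step is a form of the method of majorants.

In \S2 we write the equations in Lagrangian form. In \S3 we lift them to the blown up space and collect the
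properties of the self-similar solution. The linear theory, which is the heart of the paper, occupies \S4.
Existence and convergence are proved in \S5 and uniqueness in \S6. Finally, \S7 treats self-gravity and
lists what remains open.

\section{The evolution equation for blast waves}
Dividing $\rho$, $p$ and $E$ by $\bar\rho(0)$, we assume from now on that $\bar\rho(0)=1$.

Let $r(t,y)$ be the radius at time $t$ of the particles which start at radius $y$. Then $u=r_t$, and
conservation of mass gives $\rho=\bar\rho(y)/J$, where $J=(r/y)^{d-1}r_y$. A particle keeps its entropy
after it has crossed the shock. Hence for classical radial flows behind the shock, \eqref{euler} is
equivalent to
\begin{equation}\label{lag}
\bar\rho(y)\,r_{tt}+(r/y)^{d-1}p_y=0,\qquad p=K(y)J^{-\gamma},\qquad 0<y\le R(t),
\end{equation}
where the function $K$ is one of the unknowns. The Rankine--Hugoniot conditions at $y=R(t)$ are
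\begin{equation}\label{RH}
r=R,\qquad J=\frac{\gamma-1}{\gamma+1}+\frac{2\gamma\bar p}{(\gamma+1)\bar\rho\,U^2},\qquad
p=\bar p+\bar\rho\,U^2(1-J).
\end{equation}
The time derivative of the first of these is the jump condition for mass, $u=U(1-J)$. The shock is
admissible, in the sense that it satisfies the Lax inequalities and raises the entropy, when $J<1$ there.

\begin{definition}
A \emph{blast wave} on $(0,T)$ is a solution of \eqref{lag}, \eqref{RH} in which $R$ and $r$ are $C^2$ and
$K$ is $C^1$, the functions $U$, $r_y$ and $K$ are positive, $R(0+)=0$, and $r(t,0+)=0$.
\end{definition}

\section{The blowup and the lifted equations}
\subsection{Similarity variables}
We use $R$ and $y/R$ as coordinates. This blows up the point $t=y=0$ to a \emph{front face} $R=0$. For
computations it is better to set
\[
s=d\log R,\qquad x=d\log(y/R)\in(-\infty,0],\qquad \mu=e^x,\qquad D=\del_s-\del_x .
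\]
The shock is at $x=0$ and the center is at $x=-\infty$. The time derivative at fixed $y$ is $(d\cdot U/R)D$,
and functions of $y$ are functions of $s+x$. Introduce the constants
\[
\theta=\frac{\gamma-1}\gamma,\qquad h_*=\frac{\gamma-1}{\gamma+1},\qquad k=(1-h_*)h_*^\gamma,\qquad
\kappa=\frac1\gamma+\frac{2\theta}d,\qquad \delta=\frac1d .
\]
Then $0<h_*<\theta<1$ and $\delta<\kappa$. For a constant $A>0$, which will be fixed by the energy, write
\[
U^2=AR^{-d}e^{b(R)},\qquad K=Ak\,y^{-d}e^{\eta(y)},\qquad r=RX,\qquad Z=X^d,\qquad p=AR^{-d}\,\Pi .
\]
Then
\begin{equation}\label{JPi}
J=Z_x/\mu,\qquad \Pi=k e^\eta\mu^{-1}J^{-\gamma},\qquad u=Uf,\quad\text{where } f=X+d\cdot DX,
\end{equation}
and \eqref{lag} becomes
\begin{equation}\label{mom}
\bar\rho(y)\,e^b\Big(Df+\tfrac12(b_s-1)f\Big)+\mu^{-1}X^{d-1}\Pi_x=0 .
\end{equation}

\subsection{The self-similar solution}
We need the Sedov--Taylor--von Neumann solution in these variables. It is obtained, as in \cite{Se}, from
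the energy integral. Primes denote $x$-derivatives. Put
\[
M(h)=\big(\gamma-1+\tfrac2d\big)h-\gamma+2,\qquad
N(h)=(\gamma-1)(1-h)^2-2h(\theta-h)=(\gamma+1)(\theta-h)^2+\frac\theta\gamma .
\]
The inequality $M(h_*)>0$ is equivalent to $(d-2)\gamma<3d-2$, which is our hypothesis on $\gamma$. Thus $M$
and $N$ are positive on $[h_*,\theta]$. Moreover $M(\theta)=\kappa$ and $N(\theta)=\theta(1-\theta)$. Let $h(x)$
solve
\begin{equation}\label{hode}
h'=-h(\theta-h)(1-h)\frac{M(h)}{N(h)},\qquad h(0)=h_* .
\end{equation}
This solution exists on $(-\infty,0]$, where $h_*\le h<\theta$ and $-h'\asymp\theta-h\asymp e^{\kappa x}$.
Define
\begin{gather*}
Z_0=X_0^d=\exp\int_0^xh,\qquad J_0=\frac{Z_0h}\mu,\qquad \Pi_0=\frac k{\mu J_0^\gamma},\qquad
f_0=X_0(1-h),\qquad W_0=Z_0(1-h),\\
\sigma=\frac{\mu X_0^{2-d}}{\Pi_0},\qquad P=\frac{\Pi_0'}{\Pi_0}=\gamma-1-\gamma h-\gamma\frac{h'}h,\qquad
g=(1-h)\Big(\frac12+\frac hd\Big)-h'>0 .
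\end{gather*}

\begin{lemma}\label{sedov}
The functions $X=X_0$, $b=\eta=0$ solve \eqref{mom} and \eqref{RH} with $\bar\rho=1$, $\bar p=0$. Furthermore
\begin{equation}\label{ids}
\sigma=\frac{2(\theta-h)}{\theta(1-h)^2},\qquad P=\sigma g,\qquad W_0'=\frac{Z_0h(1+P)}\gamma,\qquad
a:=\frac\gamma h-\sigma=\frac{N(h)}{\theta h(1-h)^2}.
\end{equation}
In particular $\sigma\asymp P\asymp e^{\kappa x}$, $\ a\asymp\Pi_0\asymp1$, and
$Z_0\asymp W_0\asymp W_0'\asymp e^{\theta x}$.
\end{lemma}

\begin{proof}
The conditions \eqref{RH} hold by the choice of $h_*$ and $k$. Both sides of the formula for $\sigma$ equal
$(\gamma+1)/2$ at $x=0$. Their logarithmic derivatives are $M(h)+\gamma h'/h$ and
$2h'/(1-h)-h'/(\theta-h)$. These agree by \eqref{hode}, since
\[
\frac\gamma h+\frac1{\theta-h}-\frac2{1-h}=\frac{N(h)}{h(\theta-h)(1-h)} .
\]
The formulas for $W_0'$ and $a$ now follow directly from the definitions. The formula for $\sigma$ can be
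rewritten as the energy integral
\[
\tfrac12\mu f_0^2+\frac{\mu\Pi_0J_0}{\gamma-1}=\Pi_0W_0 .
\]
We have $\mu\Pi_0J_0=kJ_0^{1-\gamma}$ and $W_0'=(Z_0-\mu J_0)'=-\mu J_0'$, so the derivative of the second term
on the left is $\Pi_0W_0'$. Differentiating the energy integral therefore gives
$\mu f_0(f_0'+\frac12f_0)=\Pi_0'W_0=\Pi_0'X_0^{d-1}f_0$, which is \eqref{mom}. Since $f_0'+\frac12f_0=X_0g$,
this also says that $P=\sigma g$.
\end{proof}

The inequality $a>0$ expresses that the flow is subsonic relative to the curves $x=\mathrm{const}$.

\subsection{The lifted equations}
Write $Z=Z_0e^\Phi$, $\Pi=\Pi_0e^\psi$ and $f=Xv$. By \eqref{JPi},
\begin{equation}\label{psiv}
\psi=\eta-\gamma\Phi-\gamma\log(1+\Phi_x/h),\qquad v=1-h+D\Phi .
\end{equation}
Multiplying \eqref{mom} by $\mu/(X^{d-1}\Pi)$, we obtain
\begin{equation}\label{F0}
P+\psi_x+\sigma\bar\rho(y)\,e^{b-\psi+(2/d-1)\Phi}
\Big[D^2\Phi+h'+\frac{v(v-1)}d+\frac{(b_s-1)v}2\Big]=0 .
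\end{equation}
With $q=\bar pR^d/A$, the conditions \eqref{RH} say that at $x=0$ we have $\Phi=0$ and
\begin{align}
\Phi_x-\frac{2\gamma}{\gamma+1}\,\frac{q\,e^{-b}}{\bar\rho(R)}&=0,\label{F1}\\
(1-h_*)e^\psi-q-\bar\rho(R)\,e^b(1-h_*-\Phi_x)&=0.\label{F2}
\end{align}
The unknowns are $\Phi(R,x)$, $\eta(y)$ and $b(R)$. Let $C^2_b$ be the space of functions on $(-\infty,0]$ whose
derivatives of order at most two are continuous and bounded.

\begin{definition}\label{regular}
A blast wave is \emph{regular} if, for some $A>0$, the maps $R\mapsto\Phi(R,\cdot)\in C^2_b$, $R\mapsto b$ and
$y\mapsto\eta$ are $C^\infty$ on an interval $[0,R_0)$ and vanish at $0$.
\end{definition}

\begin{lemma}\label{weak}
For small $t$, a regular blast wave, extended by the ambient state, is a weak solution of \eqref{euler} with an
admissible shock. It attains the data \eqref{data} in the sense of measures, with
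\begin{equation}\label{EA}
E=A\,|B_1|\int_{-\infty}^0\Pi_0W_0\,dx ,
\end{equation}
where $B_1$ is the unit ball of $\RR^d$.
\end{lemma}

\begin{proof}
At the shock $J\to h_*<1$ as $R\to0$. Behind it,
\begin{equation}\label{sizes}
\rho\asymp J_0^{-1}\asymp\mu^{1/\gamma}\asymp(r/R)^{d/(\gamma-1)},\qquad p\asymp R^{-d},\qquad |u|\le CUr/R .
\end{equation}
Fix a test function supported in $t>0$ and remove a small ball about the center. By \eqref{sizes} the resulting
boundary terms tend to zero with the radius. (For $d=1$ the two pressure terms cancel in the limit, because $p$ is
even and bounded.) Hence the equations hold weakly for $t>0$.

On the ball $r<R(t)$, the $L^1$ norms of $\rho$ and $\rho\mathbf u$ are $O(R^d)$ and $O(R^{d/2})$. The energy in
this ball is
\[
A\,|B_1|\int_{-\infty}^0\Big(\tfrac12\bar\rho\,e^bf^2+\frac{\Pi J}{\gamma-1}\Big)\mu\,dx .
\]
By dominated convergence and the energy integral, this tends to \eqref{EA}. All fluxes have $L^1$ norm $O(1+U)$ on
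the ball, which is integrable down to $t=0$.
\end{proof}

From now on $A$ is determined from $E$ by \eqref{EA}.

\section{Linearization}
The positive integer powers of $R$ are the functions $e^{ns}$ with
$n\in\cN=\{\frac1d,\frac2d,\frac3d,\dots\}$. We linearize \eqref{F0}--\eqref{F2} at the self-similar solution, in
the direction $\big(e^{ns}\Phi(x),\,\eta\,e^{n(s+x)},\,b\,e^{ns}\big)$, where in this section $\eta$ and $b$ are
numbers and $\Phi(0)=0$. At the self-similar solution the bracket in \eqref{F0} equals $-g$. Using $P=\sigma g$,
we arrive at the system
\begin{equation}\label{lin}
\begin{gathered}
L_n\Phi+\eta\,(n+P)\mu^n+b\,\big(\tfrac12n\sigma(1-h)-P\big)=F,\\
\Phi'(0)=F_1,\qquad (1-h_*)\Big(\eta-b-\frac\gamma{h_*}\Phi'(0)\Big)+\Phi'(0)=F_2 .
\end{gathered}
\end{equation}
Here, with $\del=\del_x$ and $\alpha=(1-2h)/d-\frac12$,
\begin{equation}\label{Ln}
L_n\Phi=-\gamma(\del+P)\Big(\Phi+\frac{\Phi'}h\Big)+\sigma\big[(n-\del)^2\Phi+\alpha(n-\del)\Phi\big]
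+\Big(1-\frac2d\Big)P\Phi .
\end{equation}
Expanding, $L_n=-a\,\del^2-\beta_n\del+c_n$, where
\[
\beta_n=\gamma-\frac{\gamma h'}{h^2}+\frac{\gamma P}h+\sigma(2n+\alpha),\qquad
c_n=\sigma\Big(n^2+\alpha n+\big(1-\tfrac2d-\gamma\big)g\Big).
\]
Constants $C,c>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $d$ and $\gamma$ unless $n$ is said
to be fixed. Thus $\beta_n=\gamma+O(n\sigma)$, $c_n=n^2\sigma+O(n\sigma)$ and $a=\gamma/\theta+O(\sigma)$.

Set $\ell=1+n\sqrt\sigma$ and define
\[
\|F\|=\sup_{x\le0}e^{-\delta x}|F(x)|,\qquad
\|\Phi\|_n=\sup_{x\le0}|\Phi|+\|n^2\sigma\Phi\|+\|\ell\Phi'\|+\|\Phi''\| .
\]
Let $\cY_*$ be the Banach space of continuous $F$ with $\|F\|<\infty$. Let $\cX_n$ be the Banach space of $C^2$
functions with $\Phi(0)=0$ and $\|\Phi\|_n<\infty$.

\subsection{The adjoint equation and the absence of resonances}

\begin{lemma}\label{adjoint}
For each $n\in\cN$, the formal adjoint equation $L_n^*w=0$ has a solution $w_n=\Pi_0W_n$ with
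\[
w_n(0)=1,\qquad W_n>0,\qquad W_n'>0,\qquad w_n(x)\ge e^{Cnx}.
\]
For fixed $n$, both $w_n$ and $w_n'$ are $O(e^{\theta x})$.
\end{lemma}

\begin{proof}
Since $(P-\del)(\Pi_0W)=-\Pi_0W'$, formula \eqref{Ln} gives, for $w=\Pi_0W$ and any $n\ge0$,
\[
L_n^*w=\gamma\Pi_0W'-\Big(\frac{\gamma\Pi_0W'}h\Big)'+(n+\del)^2(\sigma w)+(n+\del)(\alpha\sigma w)
+\Big(1-\frac2d\Big)Pw .
\]
We evaluate this on the energy flux $w_0=\Pi_0W_0$. Put $Y=\mu X_0^2=\sigma\Pi_0Z_0$ and $V=\sigma w_0=Y(1-h)$.
Then $Y'=(1+2h/d)Y$ and $Z_0\Pi_0'=Yg$. By \eqref{ids},
\begin{align*}
\gamma\Pi_0W_0'-(\gamma\Pi_0W_0'/h)'&=-Z_0(\Pi_0'+\Pi_0'')=-(Yg)'-(1-h)Yg,\\
(V'+\alpha V)'&=\big(Yg+\tfrac1dY(1-h)^2\big)'=(Yg)'+\tfrac2d(1-h)Yg,\\
\big(1-\tfrac2d\big)Pw_0&=\big(1-\tfrac2d\big)(1-h)Yg .
\end{align*}
The sum of these is $L_0^*w_0=0$, which is the linearized conservation of energy. Consequently
\begin{equation}\label{super}
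L_n^*w_0=n^2V+2nV'+n\alpha V=nY\Big[\Big(n+\frac32+\frac{1+2h}d\Big)(1-h)-2h'\Big]>0\qquad(n>0).
\end{equation}

Now set $w=w_0\omega$. The equation $L_n^*w=0$ becomes $\omega''+B\omega'=\Gamma\omega$, where
\[
B=\frac{2(aw_0)'}{aw_0}-\frac{\beta_n}a=\theta+O(n\sigma),\qquad
0<\Gamma=\frac{L_n^*w_0}{aw_0}\le Cn^2\sigma .
\]
We solve it in the form
\begin{equation}\label{volterra}
\omega(x)=1+\int_{-\infty}^x\int_{-\infty}^{x_1}\exp\Big(-\int_{x_2}^{x_1}B\Big)\,(\Gamma\omega)(x_2)\,dx_2\,dx_1 .
\end{equation}
For fixed $n$ the exponential is $O(e^{-\theta(x_1-x_2)})$, so this is a Volterra equation whose kernel is positive and
$O(e^{\kappa x_2})$. Successive approximation gives a bounded solution with $\omega\ge1$ and
$0<\omega'=O(e^{\kappa x})$.

The quotient $\zeta=\omega'/\omega$ tends to $0$ at $-\infty$ and satisfies
$\zeta'=\Gamma-B\zeta-\zeta^2$. The right side is negative when $\zeta>Cn$, so $\zeta\le Cn$, and hence
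$w'/w\le Cn$. We take $w_n=w/w(0)$. Then $W_n$ is a positive multiple of $W_0\omega$, which is a product of positive
increasing functions.
\end{proof}

Integration by parts gives
\begin{equation}\label{green}
\int_{-\infty}^0w_n\,L_n\Phi\,dx=-a(0)\,\Phi'(0)\qquad\text{for all }\Phi\in C^2_b\text{ with }\Phi(0)=0 .
\end{equation}
If $F_1=F_2=0$ in \eqref{lin}, then $\eta=b$, and the coefficient of $b$ in the first equation becomes
\[
S_n=(n+P)\mu^n-P+\tfrac12n\sigma(1-h)=\Pi_0^{-1}\big(\Pi_0(\mu^n-1)\big)'+\tfrac12n\sigma(1-h).
\]
This function need not have a sign, but its pairing with $w_n$ does.

\begin{proposition}\label{nonres}
We have $\Delta_n:=\int_{-\infty}^0w_nS_n\,dx\ge c>0$ for all $n\in\cN$. In particular, the homogeneous system
\eqref{lin} has no nonzero solution with $\Phi\in C^2_b$ and $\Phi(0)=0$.
\end{proposition}

\begin{proof}
Since $\mu^n-1$ vanishes at $0$ and $W_n$ vanishes at $-\infty$,
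\[
\Delta_n=\int_{-\infty}^0W_n'\,\Pi_0\,(1-\mu^n)\,dx+\frac n2\int_{-\infty}^0\sigma(1-h)\,w_n\,dx .
\]
The first term is positive, and the second is at least $cn/(\kappa+Cn)\ge c$.

A solution of the homogeneous system has $\Phi'(0)=0$, $\eta=b$ and $L_n\Phi=-bS_n$. By \eqref{green},
$b\Delta_n=0$. Thus $b=0$, and $\Phi$ solves $L_n\Phi=0$ with zero Cauchy data at $x=0$.
\end{proof}

\subsection{Uniform estimates}

\begin{lemma}\label{dirichlet}
The map $L_n:\cX_n\to\cY_*$ is an isomorphism, and $\|\Phi\|_n\le C\|L_n\Phi\|$ for all $n\in\cN$ and $\Phi\in\cX_n$.
\end{lemma}

\begin{proof}
\textbf{Invertibility for fixed $n$.} The map is clearly bounded. If $\Phi\in C_b^2$, $L_n\Phi=0$ and $\Phi(0)=0$, then
$\Phi'(0)=0$ by \eqref{green}, so $\Phi=0$. This proves injectivity.

Write $L_n\Phi=F$ as $\Phi''+(\beta_n/a)\Phi'=(c_n\Phi-F)/a$. A Volterra equation of the form \eqref{volterra} gives a
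bounded solution with any prescribed limit at $-\infty$, and with $\Phi',\Phi''=O(e^{\delta x})$. The homogeneous
solution with limit $1$ does not vanish at $0$, by the preceding paragraph. Adding a multiple of it, we achieve
$\Phi(0)=0$. So $L_n$ is an isomorphism, and it suffices to prove the uniform estimate for large $n$.

\medskip
\noindent\textbf{The maximum principle.} For large $n$ we have $\beta_n\ge\gamma$ and $c_n\ge\frac12n^2\sigma>0$.
Suppose that $\varphi\in C^2_b$ has a limit at $-\infty$, that $L_n\varphi\ge0$, and that $\varphi(0)\ge0$. We claim
that $\varphi\ge0$. Since $c_n>0$, there is no negative interior minimum. So a negative infimum would have to be the
limit at $-\infty$. In that case $a\varphi''+\beta_n\varphi'\le c_n\varphi<0$ near $-\infty$. The function
$\varphi'\exp\int_0^x\beta_n/a$ is then decreasing there and has limit $0$ at $-\infty$. Thus $\varphi'<0$ near
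$-\infty$, and $\varphi$ drops below its infimum, which is absurd.

\medskip
\noindent\textbf{Bounds for $\Phi$.} Let $\Phi\in\cX_n$ and $\|L_n\Phi\|\le1$. Define $x_n$ by $n^2e^{\kappa x_n}=1$ and
put $\tau=x-x_n$, so that $c_n\asymp n^2\sigma\asymp e^{\kappa\tau}$. Fix a smooth nondecreasing function
$\chi(\tau)\le2$ which equals $e^{\delta\tau}$ for $\tau\le0$ and is constant for $\tau\ge1$. For $M_0>2$, the function
$\Theta_1=e^{\delta x_n}(M_0-\chi(\tau))$ satisfies
\[
L_n\Theta_1=e^{\delta x_n}\big(a\chi''+\beta_n\chi'+c_n(M_0-\chi)\big).
\]
For $\tau\le0$ this is at least $\gamma\delta e^{\delta x}$. For $\tau\ge0$ it is at least
$e^{\delta x_n}\big(c(M_0-2)e^{\kappa\tau}-C\big)$, which exceeds $e^{\delta x}$ if $M_0$ is a large constant. The
maximum principle applied to $C\Theta_1\pm\Phi$ gives
\begin{equation}\label{b1}
|\Phi|\le Ce^{\delta x_n}\le C .
\end{equation}

Next let $\Theta_2=e^{\delta x_n}e^{(\delta-\kappa)\tau}$. Since $\delta<\kappa$, there is a constant $\tau_0$ such that
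\[
L_n\Theta_2\ge\big(c_n-a(\kappa-\delta)^2\big)\Theta_2\ge ce^{\delta x}\qquad\text{for }\tau\ge\tau_0 .
\]
For $\tau\le\tau_0$ we have $|\Phi|\le C\Theta_2$ by \eqref{b1}. The maximum principle on the compact interval
$[x_n+\tau_0,0]$ extends this bound to all $x\le0$. Since $n^2\sigma\Theta_2\asymp e^{\delta x}$, we have proved that
$\|n^2\sigma\Phi\|\le C$.

\medskip
\noindent\textbf{Bounds for the derivatives.} The equation now gives
\begin{equation}\label{b2}
|a\Phi''+\beta_n\Phi'|\le Ce^{\delta x},\qquad\text{where }\gamma\le\beta_n\le C\ell .
\end{equation}
Integrating from $-\infty$, we get $|\Phi'|\le Ce^{\delta x}$. Together with \eqref{b2}, this yields
$\ell|\Phi'|+|\Phi''|\le Ce^{\delta x}$ wherever $\ell\le2$.

Suppose instead that $\ell_0=\ell(x_0)\ge2$, and let $I=[x_0-1/\ell_0,x_0]$. On $I$ we have
$\ell\asymp n\sqrt\sigma\asymp\ell_0$, and hence
\[
|\Phi|\le C\ell_0^{-2}e^{\delta x_0},\qquad |\Phi''|\le C\ell_0|\Phi'|+Ce^{\delta x_0}.
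\]
Insert these in the interpolation inequality
$\sup_I|\Phi'|\le2\vartheta^{-1}\ell_0\sup_I|\Phi|+\vartheta\ell_0^{-1}\sup_I|\Phi''|$, with $\vartheta$ a small constant.
We obtain $\ell_0|\Phi'|+|\Phi''|\le Ce^{\delta x_0}$ on $I$, which completes the proof.
\end{proof}

\begin{theorem}\label{linear}
For every $n\in\cN$, $F\in\cY_*$ and $F_1,F_2\in\RR$, the system \eqref{lin} has a unique solution
$(\Phi,\eta,b)\in\cX_n\times\RR^2$, and
\[
\|\Phi\|_n+n|\eta|+n|b|\le C\big(\|F\|+n|F_1|+n|F_2|\big).
\]
\end{theorem}

\begin{proof}
The two boundary conditions determine $\eta-b$, and $|\eta-b|\le C(|F_1|+|F_2|)$. The first equation then reads
\[
L_n\Phi=\widetilde F-bS_n,\qquad \widetilde F=F-(\eta-b)(n+P)\mu^n .
\]
Since $n\ge\delta$, we have $\|(n+P)\mu^n\|+\|S_n\|\le Cn$. By Lemma~\ref{dirichlet},
$\Phi=L_n^{-1}\widetilde F-bL_n^{-1}S_n$. By \eqref{green}, the remaining condition $\Phi'(0)=F_1$ is
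\[
b\,\Delta_n/a(0)=F_1-(L_n^{-1}\widetilde F)'(0).
\]
Now $n\,|(L_n^{-1}\widetilde F)'(0)|\le C\|\widetilde F\|$, because $\ell(0)\ge n$. Proposition~\ref{nonres} therefore gives a
unique $b$, with $n|b|\le C(n|F_1|+\|\widetilde F\|)$. The bounds for $\eta$ and $\Phi$ follow.
\end{proof}

\section{Short-time existence and convergence}
Consider the following Banach spaces of series $\sum_{n\in\cN}(\cdot)_ne^{ns}$, each with the indicated norm:
\[
\cX:\ \sum\|\Phi_n\|_n\quad(\Phi_n\in\cX_n),\qquad
\cY:\ \sum\|F_n\|\quad(F_n\in\cY_*),\qquad
\cB:\ \sum n|b_n|\quad(b_n\in\RR).
\]
Let $\cA$ be the space of series $\sum_{n\in\cN\cup\{0\}}\varphi_n(x)e^{ns}$ with continuous coefficients and
$\sum\sup|\varphi_n|<\infty$. Both $\cA$ and $\RR\oplus\cB$ are Banach algebras, the latter with the equivalent norm
$\sum(1+n)|b_n|$. The space $\cY$ consists of the elements of $e^{\delta x}\cA$ with no constant term. An element of
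$\cB$ can be evaluated at $R$ or at $y$; in the second case $e^{ns}$ is replaced by $\mu^ne^{ns}$.

\begin{lemma}\label{analytic}
The left sides of \eqref{F0}, \eqref{F1} and \eqref{F2} define a real analytic map
\[
\mathcal F:(\Phi,\eta,b;\,q,\bar\rho-1)\in\cX\times\cB^2\times\cB^2\longrightarrow\cY\times\cB^2
\]
near the origin. It vanishes at the origin, and its differential there with respect to $(\Phi,\eta,b)$ is an
isomorphism.
\end{lemma}

\begin{proof}
Each of the following quantities lies in the indicated space, and is either fixed or a bounded affine function of
the arguments of $\mathcal F$:
\begin{align*}
\Phi,\ \ \Phi_x,\ \ \eta(y),\ \ b,\ \ b_s,\ \ \bar\rho(y)\ &\in\ \cA,\\
\sigma,\ \ P,\ \ \Phi_x,\ \ \Phi_{xx},\ \ \del_x\eta(y),\ \ \sigma\Phi_{ss},\ \ \sigma\Phi_{sx}\ &\in\ e^{\delta x}\cA,\\
\sqrt\sigma,\ \ \sqrt\sigma\,v\ &\in\ e^{\delta x/2}\cA .
\end{align*}
For $\del_x\eta$ this uses $n\mu^n\le ne^{\delta x}$. For the term $\sqrt\sigma\,\Phi_s$ in $\sqrt\sigma\,v$ it uses
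\[
n\sqrt\sigma\,|\Phi_n|=\big(|\Phi_n|\cdot n^2\sigma|\Phi_n|\big)^{1/2}\le e^{\delta x/2}\|\Phi_n\|_n .
\]
The others follow directly from the definitions of the norms.

By \eqref{psiv}, $\psi$ is an analytic function of the arguments with values in $\cA$, and hence so is the exponential in
\eqref{F0}. The derivative
\[
\psi_x=\del_x\eta-\gamma\Phi_x-\gamma\,\frac{\Phi_{xx}-\Phi_xh'/h}{h+\Phi_x}
\]
is analytic with values in $e^{\delta x}\cA$. So is the product of $\sigma$ with the bracket in \eqref{F0}, because
$\sigma v^2=(\sqrt\sigma v)^2$ and $\sigma v=\sqrt\sigma\cdot\sqrt\sigma v$. At $x=0$ we have $\Phi=0$ and
$\Phi_x\in\cB$, since $\ell(0)\ge n$. Thus the left sides of \eqref{F1} and \eqref{F2} are analytic with values in
$\RR\oplus\cB$. The constant terms of all three expressions vanish by Lemma~\ref{sedov}, and for the same reason
$\mathcal F(0)=0$.

On the coefficient of $e^{ns}$, the differential acts by the left sides of \eqref{lin}. Summing the estimate of
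Theorem~\ref{linear} over $n$ shows that it has a bounded inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, i) and ii)]
The equations \eqref{F0}--\eqref{F2} keep their form under translations of $s$, that is, when $R$ and $y$ are replaced by
$R_0R$ and $R_0y$. The series $q(R_0R)$ and $\bar\rho(R_0R)-1$ tend to zero in $\cB$ as $R_0\to0$. Apply
Lemma~\ref{analytic} and the implicit function theorem, and then undo the translation. For small $R_0$ we obtain a
solution
\[
\Phi=\sum_{n\in\cN}\Phi_n(x)R^{dn},\qquad \eta=\sum_{n\in\cN}\eta_ny^{dn},\qquad b=\sum_{n\in\cN}b_nR^{dn},
\]
for which $\sum\big(\|\Phi_n\|_n+n|\eta_n|+n|b_n|\big)R_0^{dn}$ is as small as we please. For $R<R_0$ these series may be
differentiated term by term, twice in $x$ and any number of times in $R$. So the equations hold classically, and
$h+\Phi_x\ge h_*/2$.

The time is recovered from
\[
t=\int_0^R\frac{dR'}{U(R')}=A^{-1/2}\int_0^R(R')^{d/2}e^{-b(R')/2}\,dR' .
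\]
This is $R^{(d+2)/2}$ times a positive analytic function of $R$. Hence $R$ is an analytic function of $t^{2/(d+2)}$ near $0$.

We have constructed a regular blast wave, and Lemma~\ref{weak} shows that it solves \eqref{euler}, \eqref{data}. The
behavior of $\rho$ at the center is given by \eqref{sizes}. The pressure has a positive limit there because $P+\psi_x$ is
integrable in $x$. Finally $r/R=X_0e^{\Phi/d}$, $u/U=Xv$, $p/U^2=\Pi_0e^{\psi-b}$ and $\rho=\bar\rho(y)/J$ are
holomorphic for $|R|<R_0/2$ and bounded uniformly in $x$. This proves ii).
\end{proof}

The series \eqref{sakurai} are taken at fixed $r/R$, not at fixed $y/R$. To pass from one to the other we need
analyticity in $x$.

\begin{proof}[Proof of Corollary~\ref{cor}]
When $\bar\rho=1$, the implicit function theorem can be applied in the closed subspaces of series with integer $n$. Thus
$\Phi$ and $b$ are power series in $R^d$, and $\eta$ is a power series in $y^d$. The function
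$\varepsilon=(\gamma\bar p/A)R^de^{-b}$ is analytic in $R^d$ and has a simple zero at $0$. Hence $R^d$ and
$\varepsilon/R^d$ are analytic in $\varepsilon$, which gives the first series in \eqref{sakurai}.

The solution $h$ of the autonomous equation \eqref{hode} stays in the compact interval $[h_*,\theta]$. It therefore extends
holomorphically to discs $|x-x_0|<c$, with radius and bounds independent of $x_0\le0$. The same holds for $h'$, $\sigma$
and $P$, which are rational functions of $h$. The coefficient of $\Phi_{xx}$ in \eqref{F0} is close to $-a$. Regarding $b$
and $\eta$ as known, we can write that equation as
\[
\Phi_{xx}=\mathcal G\big(R,x,\Phi,\Phi_s,\Phi_x,\Phi_{ss},\Phi_{sx}\big),\qquad \del_s=\tfrac1dR\del_R .
\]
Here $\mathcal G$ is holomorphic on a polydisc about $(0,x_0,0,\dots,0)$, with size and bound independent of $x_0$. The
Cauchy data $\Phi(R,x_0)$ and $\Phi_x(R,x_0)$ are holomorphic in $R$ and are $O(|R|)$, also uniformly. The
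Cauchy--Kovalevskaya theorem, with one majorant for all $x_0$, gives a holomorphic solution on
$\{|R|<R_1,\ |x-x_0|<c_1\}$, with $R_1$, $c_1$ and its bound independent of $x_0$.

This solution agrees with $\Phi$ for real $x\le0$. Indeed, $R\del_R$ preserves powers of $R$, so the Taylor coefficients in $R$
of both functions solve the same triangular system of ordinary differential equations in $x$, with the same data at $x_0$.
In particular the extension vanishes at $R=0$, so $\Phi$ and its first derivatives are $O(|R|)$ on a smaller polydisc.

Given $\xi\in(0,1]$, choose $x_0$ with $X_0(x_0)=\xi$. The condition $r/R=\xi$ reads
\[
\int_{x_0}^xh+\Phi(R,x)=0 .
\]
Since $h(x_0)\ge h_*$, it has a holomorphic solution $x(R)=x_0+O(|R|)$ on a disc whose radius does not depend on $\xi$.
Substituting $x(R)$, we see that $u/U$, $p/U^2$ and $\rho$ at $r=\xi R$ are uniformly bounded holomorphic functions of $R^d$,
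and hence of $\varepsilon$, on a fixed disc. Cauchy's estimates give the uniform convergence.
\end{proof}

\section{Uniqueness}
\begin{proof}[Proof of Theorem~\ref{main}, iii)]
Consider two regular blast waves with the same data. By \eqref{EA} they have the same $A$. A hat will denote the value of a
quantity for the first wave minus its value for the second. Constants may now depend on the two waves, and $R$ is small.

\medskip
\noindent\textbf{The Taylor series agree.} Every term of \eqref{F0} is a smooth function of $R\ge0$ with values in the
bounded continuous functions of $x$. Suppose that the Taylor coefficients of $(\hat\Phi,\hat\eta,\hat b)$ of order less
than $dn$ vanish. Then those of order $dn$ solve the homogeneous system \eqref{lin}, and so they vanish by
Proposition~\ref{nonres}. By induction, $\hat\Phi$, $\hat\eta$, $\hat b$ and their first derivatives are $O(R^j)$ for
every $j$, uniformly in $x$.

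\medskip
\noindent\textbf{A first order system.} For each wave put
\[
H=h+\Phi_x=Z_x/Z,\qquad \nu=e^{b/2}v,\qquad m_1=\sigma\bar\rho\,e^{b/2-\psi+(2/d-1)\Phi},\qquad m_2=e^{b/2}H/\gamma .
\]
Since $D\log Z=v-1$, we have $DH=v_x$ and $D\log J=v+v_x/H$. Equations \eqref{F0} and \eqref{JPi} therefore give
\[
m_1D\nu+\psi_x=-P-m_1\nu\Big(\frac{v-1}d-\frac12\Big),\qquad m_2D\psi+\nu_x+H\nu=m_2(1+P),\qquad D\eta=0 .
\]
No derivative of $b$ appears explicitly here. Regularity implies that $m_1\asymp\sigma$ and $m_2\asymp1$, and that $D\nu$, $D\psi$,
$D\log m_i$ and $D\log Z$ are bounded.

By \eqref{psiv}, $H=h\exp\big((\eta-\psi)/\gamma-\Phi\big)$. Hence
\begin{equation}\label{Hhat}
\hat\Phi_x=\hat H=\bar H\big((\hat\eta-\hat\psi)/\gamma-\hat\Phi\big),
\end{equation}
where $\bar H$ lies between the two values of $H$. From now on $m_1$, $m_2$, $H$ and $Z$ refer to the first wave. Subtracting the
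two systems, we obtain $D\hat\eta=0$ and
\begin{equation}\label{diff}
\begin{aligned}
|m_1D\hat\nu+\hat\psi_x|&\le C\sigma\big(|\hat\nu|+|\hat\psi|+|\hat\Phi|+|\hat b|\big),\\
|m_2D\hat\psi+\hat\nu_x+H\hat\nu|&\le C\big(|\hat\psi|+|\hat\eta|+|\hat\Phi|+|\hat b|\big).
\end{aligned}
\end{equation}
Multiply \eqref{Hhat} by $Z\hat\Phi$ and integrate over $x\le0$. Since $\hat\Phi=0$ at $x=0$, the left side gives
$-\frac12\int ZH\hat\Phi^2$. For small $R$ we have $\bar H-\frac12H\ge h_*/4$, and so
\begin{equation}\label{hardy}
\int Z\hat\Phi^2\,dx\le C\int Z(\hat\psi^2+\hat\eta^2)\,dx .
\end{equation}

\medskip
\noindent\textbf{The energy estimate.} Define
\[
\cE(s)=\int_{-\infty}^0Q\,dx,\qquad Q=Z\Big(m_1\hat\nu^2+m_2\hat\psi^2+\frac{\hat\eta^2}{4(\gamma+1)}\Big).
\]
We have $\del_sQ=Q_x+DQ$ and $Z(\hat\nu\hat\psi_x+\hat\psi\hat\nu_x+H\hat\nu\hat\psi)=(Z\hat\nu\hat\psi)_x$. Using
\eqref{diff}, \eqref{hardy} and $Z\asymp e^{\theta x}$, we find
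\[
\frac{d\cE}{ds}\le\big(Q-2\hat\nu\hat\psi\big)\big|_{x=0}+C\cE+C|\hat b|\sqrt{\cE}.
\]
At $x=0$ we have $v=1-h_*-\Phi_x$. So \eqref{psiv}, \eqref{F1} and \eqref{F2} express $\nu$, $\psi$ and $\eta$ there as smooth
functions of $R$ and $b$. As $R\to0$ they give
\[
\hat\nu=\big(\tfrac12(1-h_*)+o(1)\big)\hat b,\qquad \hat\psi=(1+o(1))\hat b,\qquad \hat\eta=(1+o(1))\hat b ,
\]
while $m_1\to1/(1-h_*)$ and $m_2\to h_*/\gamma$. The boundary term is therefore
\[
\Big(\frac{1-h_*}4+\frac{h_*}\gamma+\frac1{4(\gamma+1)}-(1-h_*)+o(1)\Big)\hat b^2
=\Big(\frac{\theta-5/4}{\gamma+1}+o(1)\Big)\hat b^2\le-c\,\hat b^2 .
\]
It follows that $d\cE/ds\le C\cE$, so $e^{-Cs}\cE$ is nonincreasing. By the first step it tends to $0$ as $s\to-\infty$. Hence
$\cE=0$. Then $\hat\eta=\hat\psi=0$, the boundary relations give $\hat b=0$, and \eqref{hardy} gives $\hat\Phi=0$. Since $b$
determines $R(t)$, the two waves coincide for small $t$.
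\end{proof}

\section{Final comments and further directions}
\subsection{An explosion at the center of a star}
Let $d=3$ and let the gas attract itself, with gravitational constant $G$. The mass inside the particle sphere $y$ is
$\mathfrak m(y)=4\pi\int_0^y\bar\rho(y')\,y'^2\,dy'$. The ambient state is now a hydrostatic equilibrium, so
$d\bar p/dy=-G\bar\rho\,\mathfrak m/y^2$, and the right side of the first equation in \eqref{lag} becomes
$-G\bar\rho\,\mathfrak m/r^2$.

\begin{proposition}
Suppose that $1<\gamma<7$ and $\bar p(0)>0$, and that $\bar\rho$ is analytic and positive near the center. Then statements i) and
ii) of Theorem~\ref{main} hold for the self-gravitating gas.
\end{proposition}

\begin{proof}
The function $q=\bar p(R)R^3/A$ is still analytic and vanishes at $R=0$. The left side of \eqref{F0} acquires the term
\[
\Big(\frac G{3A}\,R^5\,\bar\rho(y)\,\frac{\mathfrak m(y)}{y^3}\Big)\cdot\sigma\,\frac\mu{Z_0}\,e^{-\psi-4\Phi/3}.
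\]
The first factor has no constant term, and it becomes small in $\cA$ after the translation of $s$ used in \S5. We treat it as one
more parameter. The rest is analytic with values in $e^{\delta x}\cA$, because $\mu/Z_0\asymp\mu^{1/\gamma}$ is bounded. The
differential at the origin is unchanged, so the implicit function theorem applies as before. The gravitational acceleration behind the
shock is $O(R\mu/X_0^2)=O(R)$, so it does not affect the proof of Lemma~\ref{weak}.
\end{proof}

\subsection{Open questions}
Our theorem concerns the early stage of the explosion. The proof gives no useful numerical value for $\varepsilon_0$, and it does not
follow the wave until it becomes weak. It would be interesting to locate the first singularity of \eqref{sakurai} in the complex
$\varepsilon$-plane.

Uniqueness has been proved among regular blast waves, not among all entropy solutions. Proposition~\ref{nonres} rests on positivity and
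says nothing about complex exponents, which would matter in a larger class of solutions.

Finally, for $d=3$ and $\gamma\ge7$ the central pressure of the self-similar wave vanishes, and for $\gamma>7$ a cavity forms. Neither this
range nor an ambient state without radial symmetry is treated here.

\end{document}
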